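\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lv}{\mathscr{L}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\blg}{\partial_{\rm lg}\Omega}
\newcommand{\bdr}{\partial_{\rm dr}\Omega}
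\newcommand{\End}{\overline{\Omega}^{End}}

\begin{document}

\title[A characterization of visibility domains]{Escaping curves, a characterization of \\ visibility domains, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kobayashi metric, visibility, weak visibility, Goldilocks domains, convex domains, Levi form}
\subjclass[2020]{Primary 32F45; Secondary 32Q45, 53C23, 52A20}

\begin{abstract}
In this paper we give a necessary and sufficient condition for a Kobayashi hyperbolic domain in $\Cb^d$, bounded or not, to be a visibility domain. It sharpens the local Goldilocks criterion of Bharali--Zimmer. From it we derive a criterion in terms of the Levi form, which permits continua of non-Goldilocks points, and a Euclidean characterization of the convex visibility domains. For bounded convex domains in $\Cb^2$ with $\Cc^{1,\alpha}$ boundary, the characterization becomes an explicit integral test, and weak visibility is equivalent to visibility. Whether these two notions always agree has been an open question. We show that they differ for a convex domain in $\Cb^2$ with $\Cc^1$ boundary, and for a convex domain in $\Cb^3$ with $\Cc^\infty$ boundary.
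\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we determine which domains have the visibility property for the Kobayashi distance. Roughly, this property says that an efficient path between two different parts of the boundary has to pass through a fixed compact set. It leads to extension theorems for quasi-isometries and to Wolff--Denjoy theorems \cite{BZ17,BM,BZ23}, so one would like to recognize when it holds.

We first fix the terminology. Let $k_\Omega$ and $K_\Omega$ be the Kobayashi metric and distance of a Kobayashi hyperbolic domain $\Omega\subset\Cb^d$, and let $\delta_\Omega$ be the Euclidean distance to $\partial\Omega$. A curve $\gamma$ in $\Omega$ has \emph{speed at most $\lambda$} if it is absolutely continuous and $k_\Omega(\gamma(t);\gamma'(t))\le\lambda$ for almost every $t$. For $\lambda\ge1$ and $\kappa\ge0$, a \emph{$(\lambda,\kappa)$-almost-geodesic} is a curve $\sigma$ of speed at most $\lambda$ such that, for all $s$ and $t$,
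\[
\lambda^{-1}|t-s|-\kappa\le K_\Omega(\sigma(s),\sigma(t))\le\lambda|t-s|+\kappa .
\]
We write $\End$ for $\overline\Omega$ with its ends adjoined (see Section~\ref{sec:main}). If $\Omega$ is bounded, this is just $\overline\Omega$.

\begin{definition}[\cite{BZ23}]
A Kobayashi hyperbolic domain $\Omega$ is a \emph{visibility domain} if the following holds for all $\lambda\ge1$ and $\kappa\ge0$.
\begin{itemize}
\item[$(*)$] Whenever $V_\xi,V_\eta\subset\End$ are open neighborhoods, with disjoint closures, of points $\xi,\eta\in\End\setminus\Omega$, some compact subset of $\Omega$ meets every $(\lambda,\kappa)$-almost-geodesic from $V_\xi$ to $V_\eta$.
\end{itemize}
It is a \emph{weak visibility domain} if $(*)$ holds for $\lambda=1$ and all $\kappa\ge0$.
\end{definition}

\subsection{A necessary and sufficient condition}
Fix a point $o\in\Omega$. For $U\subset\overline\Omega$, let $M_{\Omega,U}(r)$ be the supremum of $1/k_\Omega(z;v)$ over unit vectors $v$ and points $z\in\Omega\cap U$ with $\delta_\Omega(z)\le r$. Following \cite{BZ23}, $x\in\partial\Omega$ is a \emph{local Goldilocks point} if it has a neighborhood $U$ in $\overline\Omega$ such that $\int_0^\epsilon M_{\Omega,U}(r)\,dr/r<\infty$ for some $\epsilon>0$ and, for some $A,b>0$,
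\begin{equation}\label{eq:log}
K_\Omega(o,z)\le A+b\log\frac1{\delta_\Omega(z)}
\end{equation}
on $\Omega\cap U$. The set of these points is denoted by $\blg$. Bharali and Zimmer proved the following.

\begin{result}[{\cite[Theorem~1.4]{BZ23}}]\label{res:BZ}
If $\Omega\subset\Cb^d$ is Kobayashi hyperbolic and $\partial\Omega\setminus\blg$ is totally disconnected, then $\Omega$ is a visibility domain.
\end{result}

The converse fails, even for smoothly bounded pseudoconvex domains (Example~\ref{ex:Cantor}). We shall replace $\partial\Omega\setminus\blg$ by a smaller set, for which the converse holds.

\begin{definition}
Let $\lambda\ge1$. A curve $\gamma:[0,T]\to\Omega$ is \emph{$\lambda$-escaping} if it has speed at most $\lambda$ and
\[
K_\Omega(o,\gamma(t))\ge t-\lambda\quad\text{for all }t\in[0,T].
\]
A \emph{drift continuum} is a compact set $X\subset\partial\Omega$, with more than one point, that is the Hausdorff limit of a sequence of $\lambda$-escaping curves for some fixed $\lambda$. Let $\bdr$ be the union of all drift continua.
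\end{definition}

A drift continuum is connected, and the notion does not depend on $o$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\Cb^d$ be a Kobayashi hyperbolic domain. Then $\bdr\subset\partial\Omega\setminus\blg$, and the following are equivalent:
\begin{enumerate}
\item $\Omega$ is a visibility domain,
\item $\bdr$ is totally disconnected,
\item $\bdr$ is empty.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem contains Result~\ref{res:BZ}, and assumes neither boundedness, completeness, nor any regularity of $\partial\Omega$. We add three comments.
\begin{enumerate}
\item Other sufficient conditions appear in \cite{BM,CMS,BaBh,Ma}. Chandel \emph{et al.} \cite{CGMS} showed that visibility need only be checked off a totally disconnected set, and characterized it for a large class of planar domains.
\item To recognize an almost-geodesic, one needs a lower bound for $K_\Omega$ at every pair of its points. To recognize an escaping curve, one only needs $k_\Omega$ and the single function $K_\Omega(o,\cdot)$, and only up to constants. This is what makes the applications below possible.
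\item The Goldilocks argument of \cite{BZ17} resembles Karlsson's lemma on the Floyd boundary \cite{Ka}. For the necessity of (3) we straighten a curve by inserting shortcuts, a device familiar from the study of Morse geodesics (see, e.g., \cite{ACGH}).
\end{enumerate}
\end{remark}

\subsection{Applications to domains with smooth boundary}
Throughout, $0<\alpha\le1$. Let $\Omega$ be a bounded domain with a defining function $\rho$ of class $\Cc^{2,\alpha}$. Write $\Lv_z(v)=\sum\rho_{j\bar k}(z)v_j\bar v_k$ and
\[
N(z;v):=\big(\norm v|\partial\rho_z(v)|+\max\{\Lv_z(v),0\}\big)^{1/2}.
\]
For $p,q\in\partial\Omega$, let $d_\Lv(p,q)$ be the infimum of $\int N(c(t);c'(t))\,dt$ over absolutely continuous curves $c$ in $\partial\Omega$ from $p$ to $q$. This pseudo-distance is a possibly degenerate relative of the boundary metric used by Balogh--Bonk \cite{BaBo} for strongly pseudoconvex domains.

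\begin{theorem}\label{thm:Levi}
Let $\Omega\subset\Cb^d$ be a bounded domain with $\Cc^{2,\alpha}$ boundary. Then $d_\Lv(p,q)=0$ for any two points of the same drift continuum. Consequently, $\Omega$ is a visibility domain if, for each $p\in\partial\Omega$, the set
\[
\{q\in\partial\Omega\setminus\blg: d_\Lv(p,q)=0\}
\]
is totally disconnected.
\end{theorem}

\subsection{Convex domains}
For convex domains, Theorem~\ref{thm:main} can be stated without reference to the Kobayashi metric.

\begin{theorem}\label{thm:convex}
A Kobayashi hyperbolic convex domain $\Omega\subset\Cb^d$ is a visibility domain if and only if the following holds. If $\mu>0$, $S_n\to\infty$, and $\gamma_n:[S_n,T_n]\to\Omega$ are absolutely continuous curves in a common bounded set with
\begin{equation}\label{eq:Euclid}
\delta_\Omega(\gamma_n(t))\le e^{-t}\quad\text{and}\quad\gamma_n(t)+\mu^{-1}\Db\,\gamma_n'(t)\subset\Omega
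\end{equation}
for almost every $t$, then $\diam\gamma_n\to0$.
\end{theorem}

Now let $\Omega$ be a bounded convex domain with $\Cc^{1,\alpha}$ boundary. For $p\in\partial\Omega$, let $\nu_p$ be the inner unit normal, let $\ell_p(z):=\langle z-p,\nu_p\rangle$, and let $H_p:=\{\ell_p=0\}$ be the complex tangent hyperplane. Consider the slices
\[
\Omega_p(t):=\{v\in\Cb^d:\langle v,\nu_p\rangle=0,\ p+t\nu_p+v\in\Omega\}.
\]
Let $D_p(t)$ be the diameter of $\Omega_p(t)$, and let $w_p(t)$ be the supremum of the radii of the complex affine disks that it contains. The next condition is a Goldilocks integral that counts only the long slices:
\begin{equation}\label{eq:S}
\lim_{r\searrow0}\ \sup_{p\in\partial\Omega}\int_{\{0<t<r\,:\,D_p(t)>\epsilon\}}\frac{w_p(t)}t\,dt=0\quad\text{for every }\epsilon>0.
\end{equation}

\begin{theorem}\label{thm:slices}
Let $\Omega\subset\Cb^d$, $d\ge2$, be a bounded convex domain with $\Cc^{1,\alpha}$ boundary.
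\begin{enumerate}
\item Every drift continuum lies in some $H_p$. So does every subset of $\partial\Omega$ that is a Hausdorff limit of $(\lambda,\kappa)$-almost-geodesics, for any fixed $\lambda$ and $\kappa$. In particular, $\Omega$ is a visibility domain if each $H_p$ meets $\partial\Omega\setminus\blg$ in a totally disconnected set.
\item If \eqref{eq:S} holds, then $\Omega$ is a visibility domain.
\end{enumerate}
\end{theorem}

For $\lambda=1$, the statement on almost-geodesics is due to \"Okten \cite[Theorem~11]{O}, who used an estimate of Zimmer \cite[Theorem~4.1]{Z}. The case $\lambda>1$ is left open in \cite{O}. In dimension two we obtain a complete answer.

\begin{theorem}\label{thm:C2}
For a bounded convex domain $\Omega\subset\Cb^2$ with $\Cc^{1,\alpha}$ boundary, the following are equivalent:
\begin{enumerate}
\item $\Omega$ is a visibility domain,
\item $\Omega$ is a weak visibility domain,
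\item condition \eqref{eq:S} holds.
\end{enumerate}
\end{theorem}

Bracci--\"Okten \cite[Section~3]{BO2} point out the difficulty of characterizing visibility of convex domains in Euclidean terms. The known obstructions come from boundary segments along which $\partial\Omega$ is very flat \cite{BNT,O,BO1}. Our proof that (2) implies (3) develops the idea, found in \cite{BNT,BO1}, of letting a geodesic travel along such a segment.

\subsection{Visibility versus weak visibility}
Nikolov--Sarkar \cite{NS} recently proved that bounded strictly convex domains have the visibility property for geodesics, and Nikolov \cite{N} extended this to $\Cb$-strictly convexifiable domains. For bounded complete hyperbolic domains, that property is equivalent to weak visibility \cite{BNT,CMS}. Whether it implies visibility is recorded as open in \cite[Section~3]{BO2}. The answer is negative.

\begin{theorem}\label{thm:counter}
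\leavevmode
\begin{enumerate}
\item For each $d\ge2$, there is a bounded strictly convex domain in $\Cb^d$ with $\Cc^1$ boundary that is a weak visibility domain but not a visibility domain.
\item For each $d\ge3$ and $\lambda_0\ge1$, there is a bounded convex domain in $\Cb^d$ with $\Cc^\infty$ boundary that satisfies $(*)$ for all $\lambda\le\lambda_0$ and all $\kappa$, but is not a visibility domain.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:C2} extends neither to $\Cc^1$ boundaries nor to higher dimensions. For convex domains in dimension $d\ge3$, the exact condition that we obtain is that of Theorem~\ref{thm:convex}; we have no integral test equivalent to it. The condition in Theorem~\ref{thm:Levi} is only claimed to be sufficient.

\subsection{Frequently used notation}
\begin{enumerate}
\item $\Db$ is the unit disk, $\Hb$ is the right half-plane, and $\Bb(z,r)$ is an open Euclidean ball. We normalize by $k_\Db(0;1)=1$.
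\item A curve is often identified with its image, and $\diam$ is the Euclidean diameter.
\item A sequence of curves in $\Omega$ \emph{tends to the boundary} if the curves lie in a common bounded set and each compact subset of $\Omega$ meets only finitely many of them.
\item $C$ denotes a positive constant that may change from line to line.
\end{enumerate}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:Cantor}
There is a smoothly bounded pseudoconvex visibility domain $\Omega\subset\Cb^2$ such that $\partial\Omega\setminus\blg$ is a union of circles and has positive surface measure.
\end{example}

Let $Z\subset\Cb$ be a Cantor set of positive area. Since $Z$ is polynomially convex, it is the zero set of a smooth subharmonic exhaustion $u_0\ge0$ of $\Cb$ that is strictly subharmonic off $Z$ \cite[Theorem~1.3.8]{S}. Let $u:=\chi\circ u_0$, where $\chi$ is smooth, convex and increasing, with $\chi(s)=e^{-1/s^2}$ for small $s>0$. Take a large regular value $c$ of $u$, put $\rho:=|w|^2+u(z)-c$, and let $\Omega$ be the component of $\{\rho<0\}$ containing $\{0\}\times Z$.

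Boundary points with $z\notin Z$ are strongly pseudoconvex. Near them $k_\Omega(\cdot;v)\ge\norm v/(C\delta_\Omega^{1/2})$ by \cite{G}, so they belong to $\blg$. If $z_0\in Z$ and $c-|w|^2=r>0$ is small, then $\Omega$ contains the disk $\{w\}\times\Bb(z_0,1/\log(1/r))$. As $\int_0 dr/(r\log(1/r))$ diverges, we get $\partial\Omega\setminus\blg=\{|w|^2=c\}\times Z$.

On the other hand, $\Lv(v)\ge|v_1|^2$, where $v_1$ is the $w$-component of $v$. So $d_\Lv(p,q)=0$ forces $p$ and $q$ to have the same $w$-coordinate. Theorem~\ref{thm:Levi} now applies.

\begin{example}
Let $\Omega\subset\Cb^2$ be as in Theorem~\ref{thm:C2}. Suppose that it agrees near $0$ with $\{\Real z_1>\Psi(\Real z_2)\}$, where $\Psi\ge0$ is even, convex, and vanishes only at $0$. If $\int_0\Psi^{-1}(t)\,dt/t=\infty$, then $\Omega$ is not a weak visibility domain.
\end{example}

Indeed, for small $t$, $D_0(t)$ is bounded below and $w_0(t)\ge\Psi^{-1}(t)$, so \eqref{eq:S} fails. For these model domains, \cite{O} obtains non-visibility for $\lambda>1$ under the same hypothesis, and for $\lambda=1$ when $\Psi(x)=o(e^{-c/x})$.

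\section{Metrical preliminaries}

\begin{result}\label{res:basic}
Let $\Omega\subset\Cb^d$ be a Kobayashi hyperbolic domain.
\begin{enumerate}
\item \cite[Theorem~3.1]{V} $K_\Omega(z,w)$ is the infimum of $\int k_\Omega(\gamma;\gamma')\,dt$ over absolutely continuous curves from $z$ to $w$.
\item \cite[Proposition~5.3]{BZ23} Any two points of $\Omega$ are joined by a $(1,1)$-almost-geodesic.
\end{enumerate}
\end{result}

\begin{result}\label{res:convex}
Let $\Omega\subset\Cb^d$ be a Kobayashi hyperbolic convex domain.
\begin{enumerate}
\item \cite[Proposition~1]{NPZ} If $z+\Db v\subset\Omega$, then $k_\Omega(z;v)\le1$. If $k_\Omega(z;v)\le1/2$, then $z+\Db v\subset\Omega$.
\item \cite[Proposition~2.3.46]{A} If $\Omega$ is bounded, then the closed balls of $K_\Omega$ are convex.
\end{enumerate}
\end{result}

We also use some elementary estimates. If $\ell$ is complex affine and $\Real\ell>0$ on $\Omega$, then comparison with $\Hb$ gives
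\begin{equation}\label{eq:half}
K_\Omega(z,w)\ge\tfrac12\big|\log|\ell(z)/\ell(w)|\big|.
\end{equation}
When $\Omega$ is convex, a supporting hyperplane at a boundary point nearest to $z$ therefore yields
\begin{equation}\label{eq:lower}
K_\Omega(o,z)\ge\tfrac12\log\big(\delta_\Omega(o)/\delta_\Omega(z)\big).
\end{equation}
Next, $k_\Omega(z;v)\le\norm v/\delta_\Omega(z)$ in any domain. Integrating along segments issuing from $o$ shows that \eqref{eq:log} holds on each bounded subset of a convex domain. Integrating along inner normals shows that \eqref{eq:log} holds, with $b=1$, on any bounded domain with $\Cc^2$ boundary.

\begin{lemma}\label{lem:V}
Fix $\lambda$ and $\kappa$. Property $(*)$ implies:
\begin{itemize}
\item[(V)] if $(\sigma_n)$ is a sequence of $(\lambda,\kappa)$-almost-geodesics that tends to the boundary, then $\diam\sigma_n\to0$.
\end{itemize}
If $\Omega$ is bounded, the converse holds.
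\end{lemma}

\begin{proof}
If (V) fails, then after passing to subarcs and a subsequence, the endpoints converge to distinct points of $\partial\Omega$. Small balls about these points violate $(*)$. If $(*)$ fails and $\Omega$ is bounded, then there are $(\lambda,\kappa)$-almost-geodesics that tend to the boundary and join two sets at positive distance from each other.
\end{proof}

\section{Escaping curves}

A subarc of a $\lambda$-escaping curve is $\lambda$-escaping, once its parameter is shifted to start at $0$. We also use freely the fact that a sequence of curves in a bounded set has a subsequence converging in the Hausdorff metric. The first two lemmas let us pass between almost-geodesics and escaping curves.

\begin{lemma}\label{lem:split}
Every $(\lambda,\kappa)$-almost-geodesic $\sigma$ on a compact interval is the union of two curves $\gamma_\pm$ that start at the same point, have speed at most $2\lambda^2$, and satisfy $K_\Omega(o,\gamma_\pm(t))\ge t-\kappa/2$.
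\end{lemma}

\begin{proof}
Let $t_0$ minimize $K_\Omega(o,\sigma(\cdot))$. Then
\[
\lambda^{-1}|t-t_0|-\kappa\le K_\Omega(\sigma(t_0),\sigma(t))\le2K_\Omega(o,\sigma(t)).
\]
Take $\gamma_\pm(t):=\sigma(t_0\pm2\lambda t)$.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $\lambda\ge1$ and $R>0$. Suppose $\gamma:[0,T]\to\Omega$ has speed at most $\lambda$ and $K_\Omega(o,\gamma(t))\ge R+t$ for all $t$. Then the endpoints of $\gamma$ are joined by a $(\lambda+1,2)$-almost-geodesic on which $K_\Omega(o,\cdot)\ge R$.
\end{lemma}

\begin{proof}
Let $\mathscr F$ be the family of curves $\sigma:[0,L]\to\Omega$ from $\gamma(0)$ to $\gamma(T)$ that have speed at most $1$ and satisfy
\begin{equation}\label{eq:family}
K_\Omega(o,\sigma(u))\ge R+u/\lambda\quad\text{for all }u\in[0,L].
\end{equation}
It contains $u\mapsto\gamma(u/\lambda)$. Choose $\sigma\in\mathscr F$ whose $L$ exceeds the infimum over $\mathscr F$ by less than $1$. It suffices to prove that
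\[
b-a\le(\lambda+1)\big(K_\Omega(\sigma(a),\sigma(b))+2\big)\quad\text{whenever }0\le a<b\le L.
\]
Suppose this fails for some $a<b$. Join $\sigma(a)$ to $\sigma(b)$ by a $(1,1)$-almost-geodesic $\tau:[0,m]\to\Omega$. Then $m\le K_\Omega(\sigma(a),\sigma(b))+1$, so $b-a>(\lambda+1)(m+1)$. Replace $\sigma|_{[a,b]}$ by $\tau$. For $u\in[0,m]$,
\[
K_\Omega(o,\tau(u))\ge K_\Omega(o,\sigma(b))-m\ge R+\frac b\lambda-m\ge R+\frac{a+m}\lambda .
\]
Hence \eqref{eq:family} holds on the inserted arc. It also holds afterwards, because the remaining points are now reached earlier. The new curve thus belongs to $\mathscr F$, and its parameter interval has length $L-(b-a)+m<L-1$. This contradicts the choice of $\sigma$.
\end{proof}

Call a curve $\gamma:[S,T]\to\Omega$ \emph{$\mu$-skimming} if it has speed at most $\mu$ and $\delta_\Omega(\gamma(t))\le e^{-t}$ for all $t$.

\begin{lemma}\label{lem:skim}
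Let $\gamma_n:[0,T_n]\to\Omega$ tend to the boundary, have speed at most $\lambda$, and satisfy $K_\Omega(o,\gamma_n(t))\ge t-\kappa$. Suppose \eqref{eq:log} holds on all the $\gamma_n$ with the same $A$ and $b$. Then the $\gamma_n$ can be reparametrized as $2b\lambda$-skimming curves on intervals $[S_n,T_n']$ with $S_n\to\infty$.
\end{lemma}

\begin{proof}
Write $\max_{\gamma_n}\delta_\Omega=e^{-2s_n}$, so that $s_n\to\infty$. Then
\[
\log\frac1{\delta_\Omega(\gamma_n(t))}\ge\max\Big\{2s_n,\frac{t-\kappa-A}b\Big\}\ge s_n+\frac{t-\kappa-A}{2b}.
\]
Use the right-hand side as the new parameter.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $E_j:=\overline\Omega\cap\overline{\Bb(0,j)}$. An \emph{end} of $\overline\Omega$ is a decreasing sequence $(W_j)$ in which $W_j$ is a component of $\overline\Omega\setminus E_j$. A sequence of points converges to this end if it eventually lies in each $W_j$. We do not assume that $\End$ is compact. The substitute is Claim~III below, a version of which appears in \cite[Theorem~3.3]{CGMS}.

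\medskip
\noindent\textbf{Claim I.} \emph{No point of $\blg$ lies in $\bdr$.}
\smallskip

Suppose $x\in\blg$ lies in a drift continuum $X=\lim\gamma_n$. Let $U$ be as in the definition of $\blg$. Choose $r<\frac12\diam X$ with $\overline\Omega\cap\overline{\Bb(x,r)}\subset U$. For large $n$, the curve $\gamma_n$ meets $\Bb(x,r/2)$ and leaves $\Bb(x,r)$. So it has a subarc in $U$ of diameter at least $r/2$. By Lemma~\ref{lem:skim}, these subarcs become $\mu$-skimming curves starting at times $S_n\to\infty$, with $\mu$ fixed. Their Euclidean lengths are then at most
\[
\mu\int_{S_n}^\infty M_{\Omega,U}(e^{-t})\,dt=\mu\int_0^{e^{-S_n}}\frac{M_{\Omega,U}(s)}s\,ds .
\]
This tends to $0$, a contradiction.

\medskip
Since $\bdr$ is a union of connected sets with more than one point, (2) and (3) are equivalent.

\medskip
\noindent\textbf{Claim II.} \emph{Statement (1) implies (3).}
\smallskip

Suppose $\Omega$ is a visibility domain that has a drift continuum. Passing to subarcs and a subsequence, we get $\lambda$-escaping curves $\gamma_n:[0,T_n]\to\Omega$ that tend to the boundary, with $\gamma_n(0)\to\xi$ and $\gamma_n(T_n)\to\eta\ne\xi$. Let $V_\xi,V_\eta$ be small balls about $\xi,\eta$, intersected with $\overline\Omega$. Let $Q\subset\Omega$ be the compact set that $(*)$ provides for $(\lambda+1,2)$-almost-geodesics. Fix $R>\max_QK_\Omega(o,\cdot)$ and put $t_0:=R+\lambda$.

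The restriction of $\gamma_n$ to $[0,\min\{t_0,T_n\}]$ is a $(\lambda,t_0)$-almost-geodesic, since the required lower bound is non-positive. By Lemma~\ref{lem:V}, its diameter tends to $0$. Hence, for large $n$, we have $T_n>t_0$, $\gamma_n(t_0)\in V_\xi$ and $\gamma_n(T_n)\in V_\eta$. Lemma~\ref{lem:tight} applies to $t\mapsto\gamma_n(t_0+t)$. It gives a $(\lambda+1,2)$-almost-geodesic from $V_\xi$ to $V_\eta$ that misses $Q$, a contradiction.

\medskip
From now on assume (3). Then (V) holds for all $\lambda$ and $\kappa$. Otherwise, Lemma~\ref{lem:split} would give escaping curves, with a fixed constant, that tend to the boundary and have diameters bounded below. A subsequence would converge to a drift continuum.

\medskip
\noindent\textbf{Claim III.} \emph{If $z_n\in\Omega$ and $\norm{z_n}\to\infty$, then a subsequence converges to an end.}
\smallskip

By a diagonal argument, it suffices to show the following for each $j>\norm o$: only finitely many components of $\overline\Omega\setminus E_j$ contain a point of $\Omega$ of norm greater than $j+2$. Suppose $x_n$ are such points in pairwise distinct components $Y_n$. Join $o$ to $x_n$ by a $(1,1)$-almost-geodesic. Let $\tau_n$ be its subarc from the last point of norm $j+1$ to the next point of norm $j+2$. Then $\tau_n\subset Y_n$ and $\diam\tau_n\ge1$. By (V), some compact subset of $\Omega$ meets infinitely many $\tau_n$. So the $\tau_n$ accumulate at a point $y\in\Omega$ with $\norm y\ge j+1$. A small ball about $y$ is a connected subset of $\overline\Omega\setminus E_j$ meeting infinitely many $Y_n$, which is impossible.

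\medskip
\noindent\textbf{Claim IV.} \emph{Statement (1) holds.}
\smallskip

If not, there are $V_\xi,V_\eta$ with disjoint closures and $(\lambda,\kappa)$-almost-geodesics $\sigma_n$ from $V_\xi$ to $V_\eta$ that eventually miss each compact subset of $\Omega$.

Suppose first that infinitely many $\sigma_n$ meet some ball $\Bb(0,R)$, and keep only these. By (V), applied to subarcs, they eventually lie in $\Bb(0,R+1)$. By (V) again, $\diam\sigma_n\to0$. So a subsequence converges to a point lying in the closures of both $V_\xi$ and $V_\eta$, a contradiction.

Otherwise, $\sigma_n$ eventually misses each $E_j$. By Claim~III we may assume that the initial points converge to an end $(W_j)$. Since $\sigma_n$ is connected, it eventually lies in each $W_j$. This end therefore belongs to both closures, again a contradiction. \hfill\qed

\section{The Levi form: proof of Theorem~\ref{thm:Levi}}

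\begin{lemma}\label{lem:Levi}
Let $\Omega$ be as in Theorem~\ref{thm:Levi}. There is a constant $C$ such that, if $\delta:=\delta_\Omega(z)$ is small and $k_\Omega(z;v)<1$, then
\[
\norm v\le C,\qquad|\partial\rho_z(v)|\le C\delta^{1/2},\qquad\Lv_z(v)\le C\delta^{\alpha/3}.
\]
\end{lemma}

\begin{proof}
Take a holomorphic $f:\Db\to\Omega$ with $f(0)=z$ and $f'(0)=v$. By the Cauchy estimates, $\norm v\le C$, and the positive function $h:=-\rho\circ f$ has $\Cc^{2,\alpha}$-norm at most $C$ on $\frac12\Db$. Also $h(0)\le C\delta$. In the inequality
\[
0<h(\zeta)\le C\delta-2\Real\big(\zeta\,\partial\rho_z(v)\big)+C|\zeta|^2,
\]
take $|\zeta|=\delta^{1/2}$ with a suitable argument. This gives the second estimate. Averaging the second-order Taylor expansion of $h$ over $|\zeta|=r$ gives
\[
0<C\delta-r^2\Lv_z(v)+Cr^{2+\alpha}.
\]
With $r=\delta^{1/(2+\alpha)}$ we get $\Lv_z(v)\le C\delta^{\alpha/(2+\alpha)}\le C\delta^{\alpha/3}$.
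\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:Levi}]
Near $\partial\Omega$, the nearest-point projection $\pi$ onto $\partial\Omega$ is of class $\Cc^1$, and
\[
d\pi_z(v)=v-\big(\Real\langle v,\nu\rangle\big)\nu+O(\delta\norm v),
\]
where $\nu$ is the unit normal at $\pi(z)$. For $z$ and $v$ as in Lemma~\ref{lem:Levi}, we have $|\langle v,\nu\rangle|\le C|\partial\rho_{\pi(z)}(v)|\le C\delta^{1/2}$. So $\norm{d\pi_z(v)-v}\le C\delta^{1/2}$. For bounded $v$, the function $N^2$ is $\alpha$-H\"older in $z$ and Lipschitz in $v$. Hence
\[
N(\pi(z);d\pi_z(v))\le C\delta^{\alpha/6}.
\]
By Lemma~\ref{lem:skim}, a drift continuum $X$ is a limit of $\mu$-skimming curves $\gamma_n$ starting at times $S_n\to\infty$. Applying the last estimate to $v=\gamma_n'/(2\mu)$, we find that the $N$-length of $\pi\circ\gamma_n$ is at most $C\mu\int_{S_n}^\infty e^{-\alpha t/6}\,dt$, which tends to $0$. The curves $\pi\circ\gamma_n$ converge to $X$, and $d_\Lv(p,q)\le C\norm{p-q}$ for nearby $p,q\in\partial\Omega$. So $d_\Lv$ vanishes on $X\times X$. The last assertion follows from Theorem~\ref{thm:main}, since $X$ is connected and misses $\blg$.
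\end{proof}

\section{Convex domains: proofs of Theorems~\ref{thm:convex} and~\ref{thm:slices}}

\begin{proof}[The proof of Theorem~\ref{thm:convex}]
If $\Omega$ is not a visibility domain, it has a drift continuum. By Lemma~\ref{lem:skim}, this is a limit of $\mu$-skimming curves starting at times $S_n\to\infty$. By Result~\ref{res:convex}, they satisfy \eqref{eq:Euclid} with $2\mu$ in place of $\mu$. Their diameters do not tend to $0$.

Conversely, curves satisfying \eqref{eq:Euclid} have speed at most $\mu$, and $K_\Omega(o,\gamma_n(t))\ge t/2-C$ by \eqref{eq:lower}. So the curves $u\mapsto\gamma_n(S_n+2u)$ are $\lambda$-escaping for a fixed $\lambda$, and they tend to the boundary. If their diameters do not tend to $0$, a subsequence converges to a drift continuum, and $\Omega$ is not a visibility domain.
\end{proof}

For the rest of this section and in the next, $\Omega$ is a bounded convex domain with $\Cc^{1,\alpha}$ boundary, and $\beta:=\alpha/(1+\alpha)$. Convexity gives $\delta_\Omega\le\Real\ell_p$ on $\Omega$. Smoothness gives constants $r_0,A_0>0$ such that, for every $q\in\partial\Omega$,
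\begin{equation}\label{eq:P}
\norm v\le r_0\ \text{ and }\ \Real\langle v,\nu_q\rangle>A_0\norm v^{1+\alpha}\quad\Longrightarrow\quad q+v\in\Omega.
\end{equation}
Write $\Pi_p(z):=z-p-\ell_p(z)\nu_p$.

\begin{lemma}\label{lem:geom}
There are $C,t_0>0$ such that, for all $p,q\in\partial\Omega$:
\begin{enumerate}
\item $\norm{\nu_p-\nu_q}\le C(\Real\ell_p(q))^\beta$;
\item $\Omega_p(t)\subset\Omega_p(t')$ if $0<t\le t'\le t_0$;
\item $\Pi_p(z)\in\Omega_p(2t)$ if $z\in\Omega$ and $|\ell_p(z)|\le t\le t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\theta:=\norm{\nu_p-\nu_q}>0$. Put $r:=c\theta^{1/\alpha}$ and $v:=r(\nu_q-\nu_p)/\theta$. Then $\Real\langle v,\nu_q\rangle=r\theta/2=-\Real\langle v,\nu_p\rangle$. For a small fixed $c$, \eqref{eq:P} gives $q+v\in\Omega$. Thus $0<\Real\ell_p(q+v)=\Real\ell_p(q)-r\theta/2$, which proves (1).

We next claim that, if $t_0$ is small, then $z+\zeta\nu_p\in\Omega$ whenever
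\[
z\in\Omega,\quad|\ell_p(z)|\le t_0,\quad|\zeta|\le3t_0,\quad|\Imag\zeta|\le\Real\zeta.
\]
Write $z=q+\delta\nu_q$ with $q\in\partial\Omega$ and $\delta=\delta_\Omega(z)\le t_0$. By (1), $\norm{\nu_p-\nu_q}\le Ct_0^\beta$. So $v:=\delta\nu_q+\zeta\nu_p$ satisfies $\Real\langle v,\nu_q\rangle\ge\delta+|\zeta|/2\ge\norm v/2$ and $\norm v\le4t_0$. Now \eqref{eq:P} proves the claim. Taking $\zeta=t'-t$ gives (2), and taking $\zeta=2t-\ell_p(z)$ gives (3).
\end{proof}

The next lemma says that a skimming curve stays exponentially close to a single complex hyperplane.

\begin{lemma}\label{lem:hyperplane}
For each $\mu>0$ there is a constant $B$ with the following property. If $\gamma:[S,T]\to\Omega$ is $\mu$-skimming, $S\ge0$, and $p$ is a boundary point nearest to $\gamma(T)$, then $|\ell_p(\gamma(t))|\le Be^{-\beta t}$ for all $t\in[S,T]$.
\end{lemma}

\begin{proof}
Let $p(t)$ be a boundary point nearest to $\gamma(t)$, with $p(T)=p$. Abbreviate $\ell_t:=\ell_{p(t)}$ and $\nu_t:=\nu_{p(t)}$. Then $\ell_t(\gamma(t))=\delta_\Omega(\gamma(t))\le e^{-t}$. If $t\le t'\le t+1$, then \eqref{eq:half} gives $|\ell_t(\gamma(t'))|\le e^{2\mu}e^{-t}$, so $|\ell_t(p(t'))|\le Ce^{-t}$. By Lemma~\ref{lem:geom}(1), $\norm{\nu_t-\nu_{t'}}\le Ce^{-\beta t}$. Since
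\[
\ell_t(z)-\ell_{t'}(z)=\ell_t(p(t'))+\langle z-p(t'),\nu_t-\nu_{t'}\rangle,
\]
we have $\sup_\Omega|\ell_t-\ell_{t'}|\le Ce^{-\beta t}$. Summing over steps of length at most $1$ from $t$ to $T$ gives $\sup_\Omega|\ell_t-\ell_T|\le Ce^{-\beta t}$. Evaluate this at $\gamma(t)$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:slices}]
(1) By Lemmas~\ref{lem:skim} and~\ref{lem:hyperplane}, a drift continuum is a limit of curves on which $|\ell_{p_n}|\le Be^{-\beta S_n}$, where $p_n\in\partial\Omega$ and $S_n\to\infty$. It therefore lies in $H_p$ for any limit point $p$ of $(p_n)$. By Lemma~\ref{lem:geom}(1), $H_q=H_p$ for each $q\in H_p\cap\partial\Omega$. By Lemma~\ref{lem:split}, a limit of $(\lambda,\kappa)$-almost-geodesics in $\partial\Omega$ is a union of two sets with a common point $q$, each of which is a point or a drift continuum. Both lie in $H_q$. The last assertion follows from Theorem~\ref{thm:main}.

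(2) By Theorem~\ref{thm:main} and Lemma~\ref{lem:skim}, it suffices to show that the diameter of a $\mu$-skimming curve $\gamma:[S,T]\to\Omega$ tends uniformly to $0$ as $S\to\infty$. Let $p$ and $B$ be as in Lemma~\ref{lem:hyperplane}. Put $y:=\Pi_p\circ\gamma$ and $r(t):=4Be^{-\beta t}$, and take $S$ large.

For almost every $t$, the disk $\gamma(t)+(2\mu)^{-1}\Db\gamma'(t)$ lies in $\Omega$. Its image under $\ell_p$ is a disk or a point in $\Hb$, centered at $\ell_p(\gamma(t))$. So $|\ell_p|\le2Be^{-\beta t}$ on it. By Lemma~\ref{lem:geom}(3), its image under $\Pi_p$ lies in $\Omega_p(r(t))$. Hence
\[
\norm{y'(t)}\le2\mu\,w_p(r(t)).
\]
Fix $\epsilon>0$. Let $t_1$ be the supremum of the times $t$ with $\norm{y(t)-y(T)}>\epsilon$, or $t_1=S$ if there are none. If $t<t_1$, then $D_p(r(t))>\epsilon$, because $\Omega_p(r(t))$ contains $y([t,T])$. Therefore
\[
\diam\gamma\le r(S)+2\epsilon+\frac{2\mu}\beta\int_{\{0<s<r(S)\,:\,D_p(s)>\epsilon\}}\frac{w_p(s)}s\,ds .
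\]
By \eqref{eq:S}, the right-hand side is less than $3\epsilon$ for large $S$, uniformly in $p$.
\end{proof}

\section{Convex domains in $\Cb^2$: proof of Theorem~\ref{thm:C2}}

In view of Theorem~\ref{thm:slices}, it remains to show that $\Omega$ is not a weak visibility domain when \eqref{eq:S} fails. We shall build holomorphic disks that travel along the long slices.

By Lemma~\ref{lem:geom}(2), $D_p$ is non-decreasing near $0$. So there are $\epsilon,c>0$ such that, for every small $r>0$, we can find $p\in\partial\Omega$ and $r'\in(0,r)$ with
\[
D_p(r')>\epsilon\quad\text{and}\quad\int_{r'}^r\frac{w_p(t)}t\,dt>c.
\]
All constants below are independent of $r$, $r'$ and $p$.

\medskip
\noindent\textbf{Step 1.} \emph{Points in the slices.}
Choose unitary coordinates with $p=0$ and $\nu_p=(1,0)$, so that $\Omega_p(t)=\{\zeta\in\Cb:(t,\zeta)\in\Omega\}$. After rotating the second coordinate, $\Omega_p(r')$ contains a horizontal segment $a+[-\epsilon/2,\epsilon/2]$. For $r'\le t\le t_0$, let
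\[
h^\pm(t):=\sup\{\pm\Imag(\zeta-a):\zeta\in\Omega_p(t)\}.
\]
These functions are positive and non-decreasing, and $h^++h^-\ge2w_p$. Rotating by $\pi$ if necessary, we may assume that $\int_{r'}^rh^+(t)\,dt/t>c$.

Let $J$ be the set of integers $j$ with $r'\le4^{-j}\le4r$. The intervals $(4^{-j-1},4^{-j}]$, $j\in J$, cover $[r',r]$. So $\sum_{j\in J}h^+(4^{-j})\ge c/\log4$. Choose $b_j\in\Omega_p(4^{-j})$ with $m_j:=\Imag(b_j-a)\ge h^+(4^{-j})/2$. Then $M:=\sum_{j\in J}m_j\ge c/3$.

\medskip
\noindent\textbf{Step 2.} \emph{A holomorphic function.}
Let $G$ map $\Hb$ conformally onto the upper half of $\Db$, with boundary values $G(0)=1/2$ and $G(\infty)=0$. By reflection, $G$ is holomorphic near $0$ and $\infty$, and is real on the imaginary axis there. So there are $C,c_1>0$ such that, for $\zeta\in\Hb$,
\begin{equation}\label{eq:G}
|G(\zeta)-\tfrac12|\le C|\zeta|,\qquad|G(\zeta)|\le\frac C{|\zeta|},\qquad\Imag G(\zeta)\le C\Real\zeta\ \text{ if }|\zeta|\le c_1.
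\end{equation}
In particular, $\sum_{j\in\mathbb Z}\Imag G(2^j\zeta)$ is bounded on $\Hb$. For a small constant $\eta>0$, define
\[
g(\zeta):=\frac\eta M\sum_{j\in J}m_jG(2^j\zeta),\qquad\theta_j(\zeta):=\frac\eta M\Imag G(2^j\zeta),\qquad\theta:=\sum_{j\in J}\theta_j .
\]
Then $|g|\le\eta$, $\theta_j>0$ and $\theta\le C\eta$. The number
\[
x:=\frac1{1-\theta}\Big(g-\sum_{j\in J}\theta_j(b_j-a)\Big)
\]
is real, and $|x|\le C\eta$. Fix $\eta$ so that $\theta\le1/2$ and $|x|\le\epsilon/2$. By convexity, $\Omega$ contains
\begin{equation}\label{eq:combo}
(1-\theta)(r',a+x)+\sum_{j\in J}\theta_j\,(4^{-j},b_j)=\big(r'+E(\zeta),\,a+g(\zeta)\big),
\end{equation}
where $E:=\sum_{j\in J}\theta_j(4^{-j}-r')$. Splitting this sum according to whether $2^j|\zeta|\le c_1$, and using \eqref{eq:G}, we get
\begin{equation}\label{eq:E}
0\le E(\zeta)\le C\Real\zeta\sum_{j\in J}2^{-j}+C\sum_{2^j|\zeta|>c_1}4^{-j}\le C\big(\sqrt r\,\Real\zeta+|\zeta|^2\big).
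\end{equation}

\medskip
\noindent\textbf{Step 3.} \emph{A holomorphic disk in $\Omega$.}
Let $\chi(\zeta):=\zeta-\zeta^{1+\alpha/2}$. For small $\zeta\in\Hb$ we have $\Real\chi(\zeta)\ge c_2|\chi(\zeta)|^{1+\alpha/2}$, with a constant $c_2>0$. Indeed, $-\Real\zeta^{1+\alpha/2}$ is comparable to $|\zeta|^{1+\alpha/2}$ when $|\arg\zeta|$ is close to $\pi/2$, and otherwise $\Real\zeta$ is comparable to $|\zeta|$.

Fix a small $r_1>0$ and let $\Delta:=\{|\zeta-r_1|<r_1\}$. By \eqref{eq:E}, for small $r$ and all $\zeta\in\chi(\Delta)$,
\[
E(\zeta)\le\tfrac12\Real\zeta,\qquad|\zeta-E(\zeta)|\le|\zeta|\le r_0,\qquad\tfrac12\Real\zeta>A_0|\zeta|^{1+\alpha}.
\]
So $(\zeta-E(\zeta),0)\in\Omega$ by \eqref{eq:P}. The midpoint of this point and \eqref{eq:combo} is
\[
\varphi(\zeta):=\tfrac12\big(r'+\zeta,\ a+g(\zeta)\big),
\]
which is holomorphic in $\zeta$. Thus $\varphi\circ\chi$ maps $\Delta$ holomorphically into $\Omega$.

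\medskip
\noindent\textbf{Step 4.} \emph{The almost-geodesics.}
The curve $u\mapsto r_1(1-\tanh u)$, $u\ge0$, has unit speed in $\Delta$. Its image $s(u)$ under $\chi$ decreases to $0$ and is comparable to $e^{-2u}$. Hence $\sigma(u):=\varphi(s(u))$ has speed at most $1$.

By \eqref{eq:G}, fix $L\ge1$ so that $|G(\zeta)|\le1/8$ for $|\zeta|\ge L$ and $|G(\zeta)-1/2|\le1/8$ for $|\zeta|\le1/L$. Put $s_0:=L2^{-\min J}$ and $s_1:=L^{-1}2^{-\max J}$. For small $r$,
\[
r'\le\sqrt{r'}/L\le s_1<s_0\le2L\sqrt r<s(0).
\]
Restrict $\sigma$ to the interval on which $s_1\le s(u)\le s_0$. There, $\ell_p(\sigma(u))=(r'+s(u))/2$ is comparable to $e^{-2u}$. By \eqref{eq:half}, $K_\Omega(\sigma(u),\sigma(u'))\ge|u-u'|-\kappa$ for a constant $\kappa$. So $\sigma$ is a $(1,\kappa)$-almost-geodesic, and $\delta_\Omega\le2L\sqrt r$ on it.

Finally, $|g(s_0)|\le\eta/8$ and $|g(s_1)|\ge3\eta/8$, so $\diam\sigma\ge\eta/8$. Letting $r\to0$, we see that (V) fails for $(1,\kappa)$. By Lemma~\ref{lem:V}, $\Omega$ is not a weak visibility domain. \hfill\qed

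\section{Weak visibility without visibility: proof of Theorem~\ref{thm:counter}}

\subsection{A strictly convex example}
The next lemma is the theorem of Nikolov--Sarkar \cite{NS}. For completeness we include a variant of their argument.

\begin{lemma}\label{lem:NS}
A bounded strictly convex domain $\Omega$ is a weak visibility domain.
\end{lemma}

\begin{proof}
If $x_n,y_n\in\Omega$ converge to distinct boundary points, their midpoints converge to a point of $\Omega$. Since Kobayashi balls are convex, it follows that $K_\Omega(o,x_n)\le K_\Omega(x_n,y_n)+C$.

Suppose (V) fails for some $(1,\kappa)$. Along a subsequence, choose points $z_n^0,\dots,z_n^3$ in this order on $\sigma_n$, such that consecutive ones converge to distinct boundary points. Then
\[
K_\Omega(z_n^0,z_n^3)\ge\sum_{i=0}^2K_\Omega(z_n^i,z_n^{i+1})-\kappa\ge K_\Omega(o,z_n^0)+K_\Omega(o,z_n^1)+K_\Omega(o,z_n^3)-C.
\]
By the triangle inequality, $K_\Omega(o,z_n^1)\le C$. This contradicts \eqref{eq:lower}.
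\end{proof}

Let $d\ge2$. Let $\mathscr K$ be the set of compact convex $D\subset\Cb^d$ that are invariant under $z\mapsto\bar z$ and whose interior $D^\circ$ contains $\overline{\Bb(0,1)}$. With the Hausdorff metric, $\mathscr K$ is an open subset of a complete metric space, and hence a Baire space.

As in Klee's theorem \cite{Kl}, the strictly convex bodies with $\Cc^1$ boundary form a dense $G_\delta$ in $\mathscr K$. Indeed, it is a closed condition that $\partial D$ contain a segment of length $1/n$, or a point with two supporting unit normals at least $1/n$ apart. For density, mollify the Minkowski functional of $D$ with a radial kernel and add a small multiple of $\norm z^2$.

Let $\mathscr U_n$ be the set of $D\in\mathscr K$ for which there is a piecewise $\Cc^1$ curve $\gamma:[S,T]\to D^\circ$ with $S\ge n$ such that:
\begin{itemize}
\item $\diam\gamma>1$, and $\dist(\gamma(t),\partial D)<e^{-t}$ for all $t$;
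\item the disks $\gamma(t)+\frac1{20}\Db\gamma'(t)$ lie in a common compact subset of $D^\circ$.
\end{itemize}
Each $\mathscr U_n$ is open. By Theorem~\ref{thm:convex}, $D^\circ$ is not a visibility domain if $D\in\bigcap_n\mathscr U_n$. So Theorem~\ref{thm:counter}(1) follows from Baire's theorem, Lemma~\ref{lem:NS}, and the next lemma.

\begin{lemma}
Each $\mathscr U_n$ is dense in $\mathscr K$.
\end{lemma}

\begin{proof}
Given $D\in\mathscr K$ and a small $\epsilon>0$, choose a convex polytope $P\subset\Rb^d$ with $(1-\epsilon)(D\cap\Rb^d)\subset P\subset D^\circ$. Put $D':=\{z\in D:\Real z\in P\}$. If $z\in D$, then $\Real z=(z+\bar z)/2\in D$. Hence $(1-\epsilon)D\subset D'\subset D$, and $D'\in\mathscr K$. Also $\partial P\subset\partial D'$, where $\partial P$ is the boundary in $\Rb^d$. We show that $D'\in\mathscr U_n$.

Let $\eta:=\dist(P,\partial D)$. Since $\partial P$ is connected, we can choose $v_1,\dots,v_N\in\partial P$ with $[v_i,v_{i+1}]\subset\partial P$, $\norm{v_i-v_{i+1}}\le\eta$ and $\norm{v_1-v_N}>2$. Put $v_0:=0$. For large $S$, let $t_i:=2^iS$, and on $[S,t_N]$ define
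\begin{gather*}
u_0(t):=2t,\qquad u_i(t):=8\dist(t,[t_{i-1},t_i])\quad(1\le i\le N),\\
a_i:=\frac{e^{-u_i}}{\sum_{j=0}^Ne^{-u_j}},\qquad\gamma:=\sum_{i=0}^Na_iv_i .
\end{gather*}
Then $|a_i'|\le16a_i$. Let $t\in[t_{i-1},t_i]$. We have $u_i(t)=0$, and $u_j(t)\ge2t$ if $j=0$ or $|j-i|\ge2$. If $1<i<N$, then also $u_{i-1}(t)+u_{i+1}(t)=4t_i\ge4t$. So every weight is at most $e^{-2t}$, except for $a_i$ and at most one of its neighbors among $a_1,\dots,a_N$. With $C$ independent of $S$, it follows that
\[
\dist(\gamma(t),\partial P)\le Ce^{-2t}<e^{-t},\qquad\norm{\gamma'(t)}=\Big\|\sum_ja_j'(t)(v_j-v_i)\Big\|\le16\eta+Ce^{-2t}\le17\eta .
\]
The endpoints of $\gamma$ tend to $v_1$ and $v_N$ as $S\to\infty$, so $\diam\gamma>1$.

The disks $\gamma+\frac1{20}\Db\gamma'$ stay within $17\eta/20$ of $P$, and hence in a compact subset of $D^\circ$. The real part of a point of such a disk is $\sum_j(a_j+xa_j'/20)v_j$ with $|x|\le1$. This is a convex combination in which $v_0$ has weight at least $\frac15\min_ta_0(t)>0$. So the real parts stay in a compact subset of the interior of $P$. Thus $D'\in\mathscr U_n$.
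\end{proof}

\subsection{A smooth example}
Fix $d\ge3$ and $\lambda_0\ge1$. Put $\mu:=4\lambda_0^2$ and $\Lambda:=64\mu$. Write $z=(z_1,z_2)\in\Cb^2$ with $z_k=x_k+iy_k$. For integers $j\ge3$, consider the decreasing sequence of polytopes
\[
F_j:=\Big\{|x_1|\le1,\quad0\le x_2\le\frac1j,\quad|y_1|\le\frac{x_2}{\log j},\quad|y_2|\le\frac{x_2}{\Lambda j}\Big\}.
\]
These will approximate the slices of our domain. The idea is that a curve can move in the $x_1$-direction only at a rate proportional to $x_2$. A slow curve cannot decrease $x_2$ as fast as the $F_j$ shrink, so it must keep $x_2$ too small to travel far.

\medskip
\noindent\textbf{Step 1.} \emph{The domain.}
Let $L_{j,1},\dots,L_{j,8}$ be the affine functions
\[
\pm x_1-1,\qquad-x_2,\qquad x_2-\frac1j,\qquad\pm y_1-\frac{x_2}{\log j},\qquad\pm y_2-\frac{x_2}{\Lambda j}.
\]
Let $\chi$ be a smooth convex function that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, is affine on $[1,\infty)$, and has $\chi(1)=1$. Then
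\[
\phi:=\sum_{j\ge3}e^{-j}\sum_{k=1}^8\chi(j^4L_{j,k})
\]
is a non-negative, convex, $\Cc^\infty$ function with compact sublevel sets, and $\phi(0)=0$. On $F_j$, the terms of index at most $j$ vanish. Hence
\begin{equation}\label{eq:phi}
\phi\le Ce^{-j/2}\ \text{ on }F_j,\qquad\text{and}\qquad\phi(z)\le e^{-j}\ \Longrightarrow\ L_{j,k}(z)\le j^{-4}\text{ for all }k.
\end{equation}
Choose $M\ge1$ with $7\norm z^2\le M$ on $\{\phi\le1\}$, and let $\psi:=\phi^2(M+\norm z^2)$. On $\{\phi\le1\}$, the real Hessian satisfies
\[
D^2\psi(v,v)\ge2(M+\norm z^2)\,d\phi(v)^2-8\phi\,|d\phi(v)|\norm z\norm v+2\phi^2\norm v^2\ge\phi^2\norm v^2 .
\]
For $(w,z)\in\Cb^{d-2}\times\Cb^2$, put $\rho:=\norm w^2+\psi(z)-1$ and $\Omega:=\{\rho<0\}$. Since $\phi\le1$ on $\overline\Omega$, this is a bounded convex domain with $\Cc^\infty$ boundary, and $D^2\rho(v,v)\ge\phi^2\norm v^2$ on $\overline\Omega$.

\medskip
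\noindent\textbf{Step 2.} \emph{$\Omega$ is not a visibility domain.}
Let $w_0\in\Cb^{d-2}$ be a unit vector. For large $S$ and $S\le t\le S^{\sqrt e}$, define
\[
\gamma(t):=\Big((1-e^{-t})w_0,\ \log\log t-\log\log S,\ \frac1{6t}\Big).
\]
Its $z_1$-coordinate runs from $0$ to $1/2$. Since $\Omega\subset\{\norm w<1\}$, we have $\delta_\Omega(\gamma(t))\le e^{-t}$ once we know that $\gamma(t)\in\Omega$. On the disk $\gamma(t)+(24\Lambda)^{-1}\Db\gamma'(t)$ we have $1-\norm w^2\ge e^{-t}/2$ and
\[
|x_1|\le1,\qquad\frac1{12t}\le x_2\le\frac1{3t},\qquad|y_1|\le\frac1{24\,t\log t},\qquad|y_2|\le\frac1{144\Lambda t^2}.
\]
So $z\in F_j$ for $j=\lceil2t\rceil\le3t$, and $\psi\le Ce^{-2t}$ by \eqref{eq:phi}. The disk therefore lies in $\Omega$. By Theorem~\ref{thm:convex}, $\Omega$ is not a visibility domain.

\medskip
\noindent\textbf{Step 3.} \emph{Property $(*)$ holds for $\lambda\le\lambda_0$.}
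We use Lemmas~\ref{lem:V}, \ref{lem:split} and~\ref{lem:skim}, the last with $b=1$. By these, it suffices to show that a $\mu$-skimming curve $\gamma=(w,z):[S,T]\to\Omega$ has Euclidean length at most $C/\log S$ when $S$ is large. Put $m(t):=\max\{x_2(t),0\}$. For almost every $t$, the vector $v=(v_0,v_1,v_2):=\gamma'(t)/(2\mu)$ satisfies $\gamma(t)+\overline\Db v\subset\overline\Omega$. Also $|\rho(\gamma(t))|\le Ce^{-t}$. There are two cases.

\smallskip
\emph{Case (a): $\phi(z(t))>e^{-t/4}$.} By convexity, $\phi\ge e^{-t/4}$ on one of the two segments from $\gamma(t)$ to $\gamma(t)\pm v$. Hence
\[
\tfrac12e^{-t/2}\norm v^2\le\rho(\gamma(t)+v)+\rho(\gamma(t)-v)-2\rho(\gamma(t))\le Ce^{-t},
\]
and $\norm v\le Ce^{-t/4}$.

\smallskip
\emph{Case (b): $\phi(z(t))\le e^{-t/4}$.} The function $h:=1-\norm w^2=\psi-\rho$ is concave and non-negative on $\overline\Omega$, and $h(\gamma(t))\le Ce^{-t/2}$. Averaging $h$ over $\gamma(t)\pm v$ gives $\norm{v_0}^2\le Ce^{-t/2}$. On the disk $\gamma(t)+\overline\Db v$, concavity gives $\phi^2\le h\le2h(\gamma(t))$. So $\phi\le e^{-j}$ on this disk, where $j:=\lceil t/8\rceil$.

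By \eqref{eq:phi}, each $L_{j,k}$ is at most $Ct^{-4}$ on the disk. In particular $x_2\ge-Ct^{-4}$ there, and by symmetry about the center, $x_2\le2m(t)+Ct^{-4}$. The maximum of $|y_k|$ on the disk is at least $|v_k|$. Therefore
\[
|v_1|\le\frac{2m(t)}{\log j}+Ct^{-4},\qquad|v_2|\le\frac{16\,m(t)}{\Lambda t}+Ct^{-4}.
\]

Since $\Lambda=64\mu$, in both cases we obtain
\begin{equation}\label{eq:ode}
|m'(t)|\le\frac{m(t)}{2t}+Ct^{-4},\qquad\norm{\gamma'(t)}\le C\,\frac{m(t)}{\log t}+Ct^{-4}.
\end{equation}
If Case (b) never occurs, the length of $\gamma$ is at most $Ce^{-S/4}$. Otherwise, let $T'$ be the last time at which $\phi(z(t))\le e^{-t/4}$. The length of $\gamma|_{[T',T]}$ is at most $Ce^{-S/4}$. By \eqref{eq:phi}, $m(T')\le9/T'$. By \eqref{eq:ode}, $(\sqrt t\,m)'\ge-Ct^{-7/2}$. Integrating from $t$ to $T'$ gives
\[
m(t)\le\frac9{\sqrt{tT'}}+Ct^{-3}\qquad(S\le t\le T').
\]
So $\int_S^{T'}m\,dt\le C$, and by \eqref{eq:ode} the length of $\gamma$ is at most $C/\log S$. This completes the proof of Theorem~\ref{thm:counter}. \hfill\qed

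\begin{thebibliography}{CGMS}

\bibitem[A]{A} M.~Abate, \emph{Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Rende, 1989.

\bibitem[ACGH]{ACGH} G.~Arzhantseva, C.~Cashen, D.~Gruber, and D.~Hume, \emph{Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction}, Doc. Math. 22 (2017), 1193--1224.

\bibitem[BaBo]{BaBo} Z.~Balogh and M.~Bonk, \emph{Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. 75 (2000), 504--533.

\bibitem[BaBh]{BaBh} A.~Banik and G.~Bharali, \emph{Unbounded visibility domains: metric estimates and an application}, arXiv:2405.05704.

\bibitem[BM]{BM} G.~Bharali and A.~Maitra, \emph{A weak notion of visibility, a family of examples, and Wolff--Denjoy theorems}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 22 (2021), 195--240.

\bibitem[BZ17]{BZ17} G.~Bharali and A.~Zimmer, \emph{Goldilocks domains, a weak notion of visibility, and applications}, Adv. Math. 310 (2017), 377--425.

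\bibitem[BZ23]{BZ23} G.~Bharali and A.~Zimmer, \emph{Unbounded visibility domains, the end compactification, and applications}, Trans. Amer. Math. Soc. 376 (2023), 5949--5988; arXiv:2206.13869.

\bibitem[BNT]{BNT} F.~Bracci, N.~Nikolov, and P.~J.~Thomas, \emph{Visibility of Kobayashi geodesics in convex domains and related properties}, Math. Z. 301 (2022), 2011--2035.

\bibitem[BO1]{BO1} F.~Bracci and A.~Y.~\"Okten, \emph{On the failure of the Denjoy--Wolff theorem in convex domains}, arXiv:2507.10298.

\bibitem[BO2]{BO2} F.~Bracci and A.~Y.~\"Okten, \emph{Some open questions and conjectures about visibility and iteration in bounded convex domains in $\Cb^N$}, arXiv:2507.19967.

\bibitem[CGMS]{CGMS} V.~S.~Chandel, S.~Gorai, A.~Maitra, and A.~D.~Sarkar, \emph{Visibility property in one and several variables and its applications}, arXiv:2406.15298.

\bibitem[CMS]{CMS} V.~S.~Chandel, A.~Maitra, and A.~D.~Sarkar, \emph{Notions of visibility with respect to the Kobayashi distance: comparison and applications}, arXiv:2111.00549.

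\bibitem[G]{G} I.~Graham, \emph{Boundary behavior of the Carath\'eodory and Kobayashi metrics on strongly pseudoconvex domains in $\Cb^n$ with smooth boundary}, Trans. Amer. Math. Soc. 207 (1975), 219--240.

\bibitem[Ka]{Ka} A.~Karlsson, \emph{Free subgroups of groups with nontrivial Floyd boundary}, Comm. Algebra 31 (2003), 5361--5376.

\bibitem[Kl]{Kl} V.~Klee, \emph{Some new results on smoothness and rotundity in normed linear spaces}, Math. Ann. 139 (1959), 51--63.

\bibitem[Ma]{Ma} R.~Masanta, \emph{Visibility domains relative to the Kobayashi distance in complex manifolds}, arXiv:2406.09376.

\bibitem[N]{N} N.~Nikolov, \emph{Kobayashi visibility of $\Cb$-strictly convex domains}, arXiv:2612.15852.

\bibitem[NPZ]{NPZ} N.~Nikolov, P.~Pflug, and W.~Zwonek, \emph{Estimates for invariant metrics on $\Cb$-convex domains}, Trans. Amer. Math. Soc. 363 (2011), 6245--6256.

\bibitem[NS]{NS} N.~Nikolov and A.~D.~Sarkar, \emph{Kobayashi visibility of strictly convex domains}, arXiv:2610.12502.

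\bibitem[O]{O} A.~Y.~\"Okten, \emph{On non-visibility of Kobayashi geodesics and the geometry of the boundary}, arXiv:2312.04506.

\bibitem[S]{S} E.~L.~Stout, \emph{Polynomial convexity}, Progress in Mathematics 261, Birkh\"auser, Boston, 2007.

\bibitem[V]{V} S.~Venturini, \emph{Pseudodistances and pseudometrics on real and complex manifolds}, Ann. Mat. Pura Appl. 154 (1989), 385--402.

\bibitem[Z]{Z} A.~Zimmer, \emph{Characterizing domains by the limit set of their automorphism group}, Adv. Math. 308 (2017), 438--482.

\end{thebibliography}

\end{document}
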